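\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A Short Proof of Quantitative Stratification\\ for Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a Brakke flow of $n$-dimensional integral varifolds in $\dR^N$. Cheeger, Haslhofer and Naber showed that its quantitative singular strata satisfy $\Vol(T_r(\cS^j_{\eta,r})\cap B_1)\leq Cr^{N+2-j-\varepsilon}$. We give a short proof of this theorem in full generality, using only Huisken's monotonicity formula and the compactness theorem for Brakke flows. One blowup of a finite configuration of points takes the place of quantitative rigidity and quantitative cone-splitting. The energy decomposition and the count of bad scales are replaced by one recursive inequality for the number of points in a ball, where each point is counted with weight $e^{-K\theta}$ and $\theta$ is its Gaussian density ratio.
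\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

This paper concerns the size of the singular strata of a weak mean curvature flow in the sense of Brakke \cite{Brakke}, in any dimension and codimension. White \cite{White} proved that the set of points at which no tangent flow has more than $j$ symmetries has parabolic Hausdorff dimension at most $j$. Cheeger, Haslhofer and Naber \cite[Thm.~1.14]{CHN} strengthened this to a volume estimate for the points near which the flow stays away from all models with $j+1$ symmetries throughout a given range of scales. Our purpose is to give a simpler proof of their estimate, which is Theorem \ref{t:main} below.

The proof in \cite{CHN} has a geometric part and a combinatorial part. The geometric part consists of a quantitative rigidity lemma, a quantitative cone-splitting lemma with six cases, an induction on the number of almost symmetries, and a further lemma for quasistatic flows. The combinatorial part labels each point by its sequence of good and bad scales, bounds the number of labels that occur, and builds a separate tree of coverings for each label. We simplify both parts.

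For the geometric part, we bound the size of a \emph{separated set} of points of the stratum whose density ratios are nearly constant over a long range of scales. If the bound fails, it fails for a fixed finite number of points, and we blow these up together, centered at the latest one. In the limit every point is an exact center of selfsimilarity. We therefore never have to combine approximate symmetries, and the only splitting statement needed is an elementary fact about flows with two centers.

For the combinatorial part, we count points with the weight $e^{-K\theta}$, where $\theta$ is the Gaussian density ratio. Inside a given ball, the points at which $\theta$ is nearly constant are covered by few smaller balls. The remaining points may need many balls, but their weights grow by a large factor on passing to the smaller scale, and for large $K$ this pays for the covering. The result is the inequality (\ref{e:recursion}), from which the theorem follows by induction. Since $\theta$ is bounded, discarding the weights at the end costs only a constant.

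\subsection{Basic notions}

We use the conventions of \cite{White,CHN}. Spacetime $\dR^{N,1}=\dR^N\times\dR$ carries the metric
$$
d((x,t),(x',t'))=\max(\abs{x-x'},\abs{t-t'}^{1/2})\, .
$$
Balls $B_r(X)$ and tubular neighborhoods $T_r(\cdot)$ are open, and $B_r$ denotes the ball about the origin of spacetime. The $(N+2)$-dimensional Hausdorff measure $\Vol$ satisfies $\Vol(B_r(X))=w_Nr^{N+2}$. A set is \emph{$r$-separated} if any two of its points are at distance at least $r$. The balls of radius $r$ about a maximal $r$-separated subset of a set cover that set. Comparing volumes, we see that for $r\leq s$,
\begin{equation}\label{e:packing}
\text{an $r$-separated subset of $B_s(X)$ has at most $(3s/r)^{N+2}$ points.}
\end{equation}

Given a Radon measure $\mu$ on $\dR^N$, a point $y\in\dR^N$ and $\lambda>0$, we define the measure $y+\lambda\mu$ by
$$
\int\varphi\, d(y+\lambda\mu)=\lambda^n\int\varphi(y+\lambda x)\,d\mu(x)\, .
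$$
If $\cM=(M_t)$ is a Brakke flow and $X=(x_0,t_0)$, then $\cM_{X,s}$ is the rescaled flow whose slice at time $t$ is $s^{-1}(M_{t_0+s^2t}-x_0)$. We write $X\in\cM$ if $X$ is in the spacetime support of $\cM$.

A Brakke flow $\cN=(N_t)$ on $\dR^{N,1}$ is \emph{selfsimilar about} $(y,t_0)$ if there is a Radon measure $\nu$ with
$$
N_t=y+\sqrt{t_0-t}\;\nu\qquad\text{for all }t<t_0\, .
$$
Suppose that $\cN$ is nonzero and selfsimilar about the origin. Let $d(\cN)$ be the dimension of the largest linear subspace whose translations preserve $N_{-1}$. Put $D(\cN)=d(\cN)+2$ if $\cN$ is \emph{static}, meaning that $N_t$ is the same for all $t\in\dR$, and put $D(\cN)=d(\cN)$ otherwise. Such a flow is \emph{$j$-selfsimilar} if $D(\cN)\geq j$.

\subsection{The volume estimate for quantitative strata}

Let $\cB^n_\Lambda(B_2)$ be the class of Brakke flows of $n$-dimensional integral varifolds in $B_2\subset\dR^{N,1}$ with mass at most $\Lambda$ at each time. Let $d_\cB$ be the pseudometric of \cite{CHN}, recalled in Section \ref{ss:distance}.

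\begin{definition}
For $\cM\in\cB^n_\Lambda(B_2)$, $\eta>0$, $0<r<1$ and an integer $j\geq0$, the \emph{quantitative singular stratum} $\cS^j_{\eta,r}(\cM)$ consists of the points $X\in\cM$ such that
$$
d_\cB(\cM_{X,s},\cN)>\eta
$$
for every $(j+1)$-selfsimilar $\cN$ and every $s\in[r,1]$ with $B_s(X)\subset B_2$.
\end{definition}

Testing more scales, or admitting more models $\cN$ (such as the zero flow, or flows defined only on $B_1$), can only shrink the strata. The theorem therefore covers these variants of the definition as well.

\begin{theorem}[Cheeger--Haslhofer--Naber]\label{t:main}
Let $\varepsilon,\eta>0$, $\Lambda<\infty$ and $n<N$. There is $C=C(\varepsilon,\eta,\Lambda,n,N)<\infty$ such that, for every $\cM\in\cB^n_\Lambda(B_2)$ and every $j\geq 0$,
\begin{equation}\label{e:main}
\Vol\left(T_r(\cS^j_{\eta,r}(\cM))\cap B_1\right)\leq Cr^{N+2-j-\varepsilon}\qquad(0<r<1)\, .
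\end{equation}
\end{theorem}

\begin{remark}
In \cite{CHN} this theorem is used to recover White's dimension bound and, together with an $\varepsilon$-regularity theorem, to obtain $L^p$ curvature estimates for $k$-convex flows. Those applications need only the statement above, and we do not repeat them. White's bound is not an input to our proof.
\end{remark}

\subsection{Relationship with other works on quantitative stratification}

Quantitative stratification is due to Cheeger and Naber \cite{CN1,CN2}. It was carried over to mean curvature flow in \cite{CHN} and to harmonic map flow in \cite{CHN2}. Focardi, Marchese and Spadaro \cite{FMS} gave an abstract version for elliptic problems. All of these proofs sort points according to their bad scales. For harmonic maps, Naber and Valtorta \cite{NV} removed the $\varepsilon$ from the exponent by a much deeper argument based on Reifenberg-type theorems. For mean-convex flows, sharp volume estimates were obtained by Fang and Li \cite{FL} using neck decompositions.

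Several ideas below come from these works. The underlying alternative, that points either lose density or lie near a plane, is that of \cite{CN1,CN2,CHN}. Lemma \ref{l:two} is a form of the known description of the spine of a selfsimilar flow \cite{White}, called the cone-splitting principle in \cite{CHN}; we include a proof. Lemma \ref{l:one} plays the role of Corollary 3.10 and Lemma 3.11 of \cite{CHN}, and the observation that only the final time slice of a quasistatic flow matters is taken from there. Our weighted count is akin to the induction on the energy drop in \cite{NV}, and exponential weights are familiar from Chernoff bounds. What we contribute is the reduction of the whole proof to a blowup of finitely many points and the recursion (\ref{e:recursion}).

\section{Preliminaries}

Here we state the standard facts about Brakke flows on which the proof relies.

\subsection{Brakke flow}

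A Brakke flow is a family of Radon measures $M_t$, integer $n$-rectifiable for almost every $t$, such that
$$
\overline{D}_t\int\varphi\,dM_t\leq\int\left(-\varphi\abs{H}^2+\nabla\varphi\cdot H\right)dM_t
$$
for all nonnegative $\varphi\in C^1_c$, with the usual conventions \cite{Brakke,Ilmanen1}. We write $\cM^i\to\cN$ if $M^i_t\to N_t$ as Radon measures for \emph{every} $t$.

\medskip\noindent
{\bf Compactness} \cite[Thm.~7.1]{Ilmanen1}. Let $\cM^i$ be Brakke flows whose domains exhaust $\dR^{N,1}$ and whose masses are bounded on each compact subset of spacetime, uniformly in $i$. Then a subsequence converges to a Brakke flow $\cN$ on $\dR^{N,1}$.
\medskip

In this situation,
\begin{equation}\label{e:moving}
\text{if $t\mapsto N_t$ is continuous at $t_0$ and $t_i\to t_0$, then } M^i_{t_i}\to N_{t_0}\, .
\end{equation}
Indeed, for $0\leq\varphi\in C_c^2$ we have $\abs{\nabla\varphi}^2\leq2\varphi\sup\abs{\nabla^2\varphi}$, so the integrand in Brakke's inequality is at most $\frac12\sup\abs{\nabla^2\varphi}$. Hence $\int\varphi\,dM^i_t-Ct$ is nonincreasing near $t_0$, with $C$ independent of $i$. For small $h>0$ and large $i$, the number $\int\varphi\,dM^i_{t_i}$ thus lies between $\int\varphi\,dM^i_{t_0+h}-2Ch$ and $\int\varphi\,dM^i_{t_0-h}+2Ch$. Now let $i\to\infty$ and then $h\to0$.

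\subsection{Localized monotonicity formula}

For $X=(x_0,t_0)$ and $t<t_0$, put
$$
\phi_X=\frac{e^{-\abs{x-x_0}^2/4(t_0-t)}}{(4\pi(t_0-t))^{n/2}}\, ,\qquad
\rho_X=\left(1-16\abs{x-x_0}^2+32n(t_0-t)\right)_+^3\, .
$$
Let $s_0=1/(8N)$. When $t_0-t\leq s_0^2$, the cutoff $\rho_X$ is at most $4$ and is supported in $\{\abs{x-x_0}<1/2\}$. For $\cM\in\cB^n_\Lambda(B_2)$, $X\in B_{3/2}$ and $0<s\leq s_0$, we can therefore define the density ratio
$$
\theta(\cM,X,s)=\int\phi_X\rho_X\,dM_{t_0-s^2}\, .
$$

\noindent
{\bf Monotonicity} (\cite{Huisken}; see \cite[Prop.~4.17]{Ecker} for the cutoff and \cite[Lemma 7]{Ilmanen2} for Brakke flows). The function $s\mapsto\theta(\cM,X,s)$ is nondecreasing.
\medskip

In particular $\theta\leq E:=4(4\pi s_0^2)^{-n/2}\Lambda$. Moreover, $\theta(\cM,X,s)\geq1$ if $X\in\cM$.\footnote{This standard bound serves only to show that our limit flows are nonzero. If $M_t$ has an approximate tangent plane of multiplicity at least one at $x$, then $\liminf_{h\downarrow0}\theta(\cM,(x,t+h^2),h)\geq1$. Such points $(x,t)$ are dense in $\cM$, and the bound follows from monotonicity and the continuity of $\int\phi_X\rho_X\,dM_{t'}$ in $X$ for a fixed earlier time $t'$.}
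Extending $M_t$ by zero to $\dR^N$, we also have
\begin{equation}\label{e:area}
M_t(B_R(x))\leq C(\Lambda,n,N)R^n\qquad(\abs{x}<3/2,\ \abs{t}<2,\ R>0)\, .
\end{equation}
For $R\leq s_0$ this follows from $\theta(\cM,(x,t+R^2),R)\leq E$, and for $R>s_0$ from the mass bound. Finally, we need the equality case of Huisken's formula, which is the reason that tangent flows are selfsimilar.

\medskip\noindent
{\bf Equality case} (\cite[Lemma 7 and proof of Lemma 8]{Ilmanen2}; see also \cite{White}). Let $\cN$ be a Brakke flow on $\dR^{N,1}$ with $N_t(B_R(x))\leq CR^n$ for all $x,t,R$, and let $Z=(z,t_0)$. If
$$
\Theta(\cN,Z,\sigma):=\int\phi_Z\,dN_{t_0-\sigma^2}
$$
is independent of $\sigma>0$, then $\cN$ is selfsimilar about $Z$.

\subsection{Distance between Brakke flows}\label{ss:distance}

Fix a dense sequence of continuous functions $\varphi_p$ with compact support in the unit ball of $\dR^N$, and a dense sequence of times $t_q\in(-1,1)$. As in \cite{CHN}, let
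$$
d_\cB(\cM,\cN)=\sum_{p,q}2^{-p-q}\frac{\Delta_{pq}}{1+\Delta_{pq}}\, ,\qquad
\Delta_{pq}=\abs{\int\varphi_p\,dM_{t_q}-\int\varphi_p\,dN_{t_q}}\, .
$$
We use only one property of $d_\cB$, which follows from dominated convergence:
\begin{equation}\label{e:dB}
\text{if $M^i_t\to N_t$ for every $t\in(-1,1)$, then $d_\cB(\cM^i,\cN)\to0$.}
\end{equation}

\section{Volume estimates for quantitative strata}

We now prove Theorem \ref{t:main}. We first describe flows that are selfsimilar about two points, then deduce a packing bound at one scale, and finally iterate this bound with weights.

\subsection{Flows with two centers}

\begin{lemma}[Two centers]\label{l:two}
Let $\cN$ be selfsimilar about the origin and about $(z,-\tau)$, where $\tau\geq0$. Then $\mu=N_{-1}$ is invariant under translations along $z$. If $\tau>0$, then also $\lambda\mu=\mu$ for all $\lambda>0$, so that $N_t=\mu$ for all $t<0$.
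\end{lemma}

\begin{proof}
For $t<-\tau$ we have $\sqrt{-t}\,\mu=N_t=z+\sqrt{-\tau-t}\;\nu$. Putting $t=-a^{-2}$ and dilating by $a$ gives
$$
\mu=az+b\nu\, ,\qquad\text{where }a>0,\quad\tau a^2<1,\quad b=\sqrt{1-\tau a^2}\, .
$$
Letting $a\to0$ shows that $\nu=\mu$. Thus $\int\varphi\,d\mu=b^n\int\varphi(az+bx)\,d\mu(x)$ for all $\varphi\in C^1_c$. Since $b=1+O(a^2)$, differentiating at $a=0$ gives $\int z\cdot\nabla\varphi\,d\mu=0$, which is the translation invariance. The identity now reads $\mu=b\mu$, and if $\tau>0$ then $b$ takes every value in $(0,1)$.
\end{proof}

\subsection{Packing at a single scale}

Call a point $Y\in B_{5/4}$ \emph{$(\delta,s)$-pinched}, where $0<\delta<1$ and $0<s\leq\delta s_0$, if
$$
\theta(\cM,Y,s/\delta)-\theta(\cM,Y,\delta s)\leq\delta\, .
$$

\begin{lemma}[Packing of pinched points]\label{l:one}
For each $0<\gamma<1$ there is $\delta=\delta(\gamma,j,\eta,\Lambda,n,N)\in(0,\gamma]$ with the following property. If $\cM\in\cB^n_\Lambda(B_2)$, $X\in\dR^{N,1}$ and $0<s\leq\delta s_0$, then every $\gamma s$-separated set of $(\delta,s)$-pinched points of $\cS^j_{\eta,\gamma s}(\cM)\cap B_s(X)$ has at most $(5/\gamma)^j$ elements.
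\end{lemma}

\begin{proof}
Let $L$ be the least integer greater than $(5/\gamma)^j$. If the lemma is false, there are $\delta_i\to0$, flows $\cM^i$, scales $s_i\leq\delta_is_0$ and points $Y^i_1,\ldots,Y^i_L$ satisfying its hypotheses. Number the points so that $Y^i_1$ has the largest time coordinate. Let $\widetilde\cM^i=\cM^i_{Y^i_1,s_i}$, and let $Z^i_\ell=(z^i_\ell,-\tau^i_\ell)$ be the image of $Y^i_\ell$ under this rescaling. By (\ref{e:area}) and compactness, after passing to a subsequence,
$$
\widetilde\cM^i\to\cN\, ,\qquad Z^i_\ell\to Z_\ell=(z_\ell,-\tau_\ell)\, ,\qquad\abs{z_\ell}\leq2\, ,\quad0\leq\tau_\ell\leq4\, .
$$
Here $N_t(B_R(x))\leq CR^n$ for all $x,t,R$, the points $Z_\ell$ are $\gamma$-separated, and $Z^i_1=Z_1=0$.

\medskip\noindent
{\bf The limit is selfsimilar about each $Z_\ell$.} Fix $\ell$, and suppose for the moment that
\begin{equation}\label{e:slices}
\widetilde M^i_{-\tau^i_\ell-\sigma^2}\to N_{-\tau_\ell-\sigma^2}\qquad\text{for all }\sigma>0\, .
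\end{equation}
The rescaled cutoffs take values in $[0,4]$ and tend to $1$ locally uniformly, and by (\ref{e:area}) the Gaussian tails are small uniformly in $i$. Hence
$$
\theta(\cM^i,Y^i_\ell,\sigma s_i)\to\Theta(\cN,Z_\ell,\sigma)\qquad\text{for all }\sigma>0\, .
$$
Any two values of $\sigma$ lie in $[\delta_i,1/\delta_i]$ for large $i$. So pinching and monotonicity show that $\Theta(\cN,Z_\ell,\cdot)$ is a constant, and this constant is at least $1$. Thus $\cN$ is nonzero and, by the equality case, selfsimilar about $Z_\ell$.

For $\ell=1$, (\ref{e:slices}) holds because $\tau^i_1=0$. Hence $\cN$ is selfsimilar about the origin, and in particular $N_t$ is continuous for $t<0$. Now (\ref{e:moving}) gives (\ref{e:slices}) for every $\ell$.

\medskip\noindent
{\bf Counting the points.} Let $V={\rm span}\{z_1,\ldots,z_L\}$, $k=\dim V$ and $\mu=N_{-1}$. By Lemma \ref{l:two}, $\mu$ is $V$-invariant. Consider the indices $\ell$ for which $\tau_\ell$ lies in a given half-open interval of length $\gamma^2$. The corresponding $z_\ell$ are $\gamma$-separated in the closed ball of radius $2$ in $V$, so there are at most $(5/\gamma)^k$ such indices.

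Suppose first that $\tau_\ell<\gamma^2$ for all $\ell$. Then $L\leq(5/\gamma)^k$. The flow $\cN$ is $k$-selfsimilar, and $d_\cB(\cM^i_{Y^i_1,s_i},\cN)\to0$ by (\ref{e:dB}). Since $Y^i_1\in\cS^j_{\eta,\gamma s_i}(\cM^i)$, this forces $k\leq j$.

Suppose instead that $\tau_\ell\geq\gamma^2$ for some $\ell$. As $[0,4]$ is covered by at most $5/\gamma^2$ of the above intervals, $L\leq(5/\gamma)^{k+2}$. By Lemma \ref{l:two}, $\mu$ is dilation invariant and $N_t=\mu$ for all $t<0$. Hence the family $\cN'$ with $N'_t=\mu$ for all $t\in\dR$ is a static Brakke flow, and it is $(k+2)$-selfsimilar. For $\abs{t}<1$ we have $-\tau_\ell+\gamma^2t<0$, so by (\ref{e:moving}) the time $t$ slice of $\cM^i_{Y^i_\ell,\gamma s_i}$ satisfies
$$
\gamma^{-1}\big(\widetilde M^i_{-\tau^i_\ell+\gamma^2t}-z^i_\ell\big)\to\gamma^{-1}(\mu-z_\ell)=\mu\, .
$$
Thus $d_\cB(\cM^i_{Y^i_\ell,\gamma s_i},\cN')\to0$. Since $Y^i_\ell\in\cS^j_{\eta,\gamma s_i}(\cM^i)$, this forces $k+2\leq j$.

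In both cases $L\leq(5/\gamma)^j$, contrary to the choice of $L$.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{t:main}]
The estimate is trivial for $j\geq N+2$, so we may let the constants depend on $j$. Put $\alpha=j+\varepsilon$ and $\gamma=(2\cdot5^j)^{-1/\varepsilon}$, and take $\delta$ from Lemma \ref{l:one}. Put $A=(3/\delta^2)^{N+2}$ and $K=\delta^{-1}\log(2A)$. These choices give
$$
(5/\gamma)^j=\tfrac12\gamma^{-\alpha}\, ,\qquad Ae^{-K\delta}=\tfrac12\, .
$$
We may assume $r\leq\delta s_0$, since otherwise (\ref{e:main}) follows by enlarging $C$. Let $P$ be a maximal $r$-separated subset of $\cS^j_{\eta,r}(\cM)\cap B_{5/4}$. For $r\leq s\leq\delta s_0$, define
$$
w_s(Y)=e^{-K\theta(\cM,Y,s/\delta)}\, ,\qquad m(s)=\sup_{X\in\dR^{N,1}}\ \sum_{Y\in P\cap B_s(X)}w_s(Y)\, .
$$
The weights lie in $[e^{-KE},1]$ and are nonincreasing in $s$. We claim that
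\begin{equation}\label{e:recursion}
m(s)\leq\tfrac12\gamma^{-\alpha}\,m(\gamma s)+\tfrac12\,m(\delta^2s)\qquad(r/\delta^2\leq s\leq\delta s_0)\, .
\end{equation}
To see this, divide the points of $P\cap B_s(X)$ into two groups.
\begin{itemize}
\item The $(\delta,s)$-pinched points lie in $\cS^j_{\eta,\gamma s}(\cM)$, because $r\leq\gamma s$. By Lemma \ref{l:one} they are covered by at most $\frac12\gamma^{-\alpha}$ balls of radius $\gamma s$. Since $w_s\leq w_{\gamma s}$, they contribute at most $\frac12\gamma^{-\alpha}m(\gamma s)$.
\item The other points are covered by at most $A$ balls of radius $\delta^2s$, by (\ref{e:packing}). Since they are not pinched, they satisfy $w_s\leq e^{-K\delta}w_{\delta^2s}$. They therefore contribute at most $Ae^{-K\delta}m(\delta^2s)=\frac12m(\delta^2s)$.
\end{itemize}
This proves (\ref{e:recursion}). It follows that
\begin{equation}\label{e:growth}
m(s)\leq A(s/r)^\alpha\qquad(r\leq s\leq\delta s_0)\, .
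\end{equation}
Indeed, for $s<r/\delta^2$ we have $m(s)\leq A$ by (\ref{e:packing}). For larger $s$, (\ref{e:recursion}) shows that (\ref{e:growth}) holds at $s$ if it holds at $\gamma s$ and $\delta^2s$. Both of these lie in $[r,\gamma s]$, so (\ref{e:growth}) follows by induction on the least integer $q$ with $\gamma^qs\leq r$.

Take $s=\delta s_0$. By (\ref{e:growth}), each ball of radius $s$ contains at most $e^{KE}Ar^{-\alpha}$ points of $P$. By (\ref{e:packing}), $B_{5/4}$ is covered by at most $(4/s)^{N+2}$ such balls. Hence $\#P\leq Cr^{-\alpha}$ with $C=C(\varepsilon,\eta,\Lambda,n,N)$. Finally, since $r<1/4$, the balls $B_{2r}(Y)$ with $Y\in P$ cover $T_r(\cS^j_{\eta,r}(\cM))\cap B_1$. Therefore
$$
\Vol\left(T_r(\cS^j_{\eta,r}(\cM))\cap B_1\right)\leq w_N(2r)^{N+2}\,\#P\leq C'r^{N+2-j-\varepsilon}\, ,
$$
which is (\ref{e:main}).
\end{proof}

{\small
\begin{thebibliography}{99}

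\bibitem{Brakke}
K.~Brakke, \emph{The motion of a surface by its mean curvature}, Mathematical Notes 20, Princeton University Press, 1978.

\bibitem{CHN}
J.~Cheeger, R.~Haslhofer and A.~Naber, Quantitative stratification and the regularity of mean curvature flow, \emph{Geom. Funct. Anal.} 23 (2013), 828--847. Numbering as in arXiv:1207.3619.

\bibitem{CHN2}
J.~Cheeger, R.~Haslhofer and A.~Naber, Quantitative stratification and the regularity of harmonic map flow, \emph{Calc. Var. Partial Differential Equations} 53 (2015), 365--381.

\bibitem{CN1}
J.~Cheeger and A.~Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, \emph{Invent. Math.} 191 (2013), 321--339.

\bibitem{CN2}
J.~Cheeger and A.~Naber, Quantitative stratification and the regularity of harmonic maps and minimal currents, \emph{Comm. Pure Appl. Math.} 66 (2013), 965--990.

\bibitem{Ecker}
K.~Ecker, \emph{Regularity theory for mean curvature flow}, Birkh\"auser, 2004.

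\bibitem{FL}
H.~Fang and Y.~Li, Volume estimates for the singular sets of mean curvature flows, arXiv:2504.09811.

\bibitem{FMS}
M.~Focardi, A.~Marchese and E.~Spadaro, Improved estimate of the singular set of Dir-minimizing $Q$-valued functions via an abstract regularity result, \emph{J. Funct. Anal.} 268 (2015), 3290--3325.

\bibitem{Huisken}
G.~Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.

\bibitem{Ilmanen1}
T.~Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no.~520.

\bibitem{Ilmanen2}
T.~Ilmanen, Singularities of mean curvature flow of surfaces, preprint, 1995; arXiv:2601.21133.

\bibitem{NV}
A.~Naber and D.~Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, \emph{Ann. of Math.} 185 (2017), 131--227.

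\bibitem{White}
B.~White, Stratification of minimal surfaces, mean curvature flows, and harmonic maps, \emph{J. Reine Angew. Math.} 488 (1997), 1--35.

\end{thebibliography}
}

\end{document}
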